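\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cn}{{\bf C}^n}
\newcommand{\Pn}{{\bf P}^n}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\MA}{{\rm MA}}

\begin{document}

\title{Lelong numbers with respect to irregular plurisubharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Lelong number $\nu(u,\vph)$ is shown to be an average of
valuations of $u$, for all $u$ with isolated singularity, if and only if the
residual masses of Demailly's approximants $\vph_m$ tend to that of $\vph$.
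For a maximal weight $\vph$, the estimate $\nu(u,\vph)\le\nu(u_m,\vph)+A/m$
holds for all plurisubharmonic $u$ if and only if the masses converge at the
rate $1/m$, and the best constant $A$ is computed. For multicircled weights
the sharp estimate is obtained with no restriction on $u$.
\end{abstract}

\section{Introduction}

Let $W$ be the class of {\it weights}, that is, plurisubharmonic (psh) germs at
$0\in\Cn$, $n\ge2$, that are locally bounded outside $0$. Demailly's generalized
Lelong number of a psh germ $u\not\equiv-\infty$ with respect to $\vph\in W$ is
$$
\nu(u,\vph)=dd^cu\wedge(dd^c\vph)^{n-1}(\{0\}),
$$
and $e(\vph)=\nu(\vph,\vph)$ is the residual mass of $\vph$. Denote by
$u_m=\frac1{2m}\log\sum_l|\sigma_{ml}|^2$ Demailly's approximants of $u$, where
$\{\sigma_{ml}\}_l$ is an orthonormal basis of the holomorphic functions in
$L^2(e^{-2mu})$ on a small ball.

Rashkovskii \cite{R1} treated the {\it almost homogeneous} weights, which are
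asymptotically equal to their indicators. For these he expressed $\nu(u,\vph)$
as an average of directional Lelong numbers of $u$, and proved that
\begin{equation}\label{est}
\nu(u_m,\vph)\le\nu(u,\vph)\le\nu(u_m,\vph)+\frac Am
\end{equation}
with $A=\tau(\vph):=\sum_k\nu(\log|z_k|,\vph)$. For almost multicircled weights
he obtained the same provided $u\not\equiv-\infty$ on each coordinate axis.

Directional numbers were later replaced by arbitrary valuations, by Favre and
Jonsson \cite{FJ} for $n=2$ and by Boucksom, Favre and Jonsson \cite{BFJ} in
general. The latter attach to $\vph$ a measure $\rho_\vph$ on a space $\cV$ of
valuations and prove
\begin{equation}\label{rep}
\nu(u,\vph)=\int_\cV v(u)\,d\rho_\vph(v)
\end{equation}
for {\it tame} weights, which satisfy $\vph_m\le(1-C/m)\vph+O(1)$. By
comparison, this extends to the {\it asymptotically analytic} weights of
\cite{R2}: those for which, given $\eps>0$, some analytic weight $\chi$
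satisfies $(1+\eps)\chi+O(1)\le\vph\le(1-\eps)\chi+O(1)$. We know of no wider
class for which (\ref{rep}) has been proved. Some hypothesis is needed. Chi Li
\cite{Li} found weights for which the {\it defect}
$$
\delta(\vph)=e(\vph)-\lim_{m\to\infty}e(\vph_m)
$$
is positive, and Long Li and Xia \cite{LX} have even produced positive mass with
zero Lelong number. The maximal weights with $\delta(\vph)=0$ are the
inf-analytic weights of \cite{R2}.

The aim of this note is to replace these sufficient conditions by necessary and
sufficient ones. In both cases it is enough to test the weight on itself.

First let $u$ run over $W$, the weight $\vph$ being arbitrary. Then (\ref{rep})
holds if and only if $\delta(\vph)=0$ (Theorem~\ref{t1}). Estimate (\ref{est})
holds with some $A$ if and only if
\begin{equation}\label{rate}
e(\vph)-e(\vph_m)=O(1/m),
\end{equation}
and the best constant is the integral of the log discrepancy against
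$\rho_\vph$ (Theorem~\ref{t2}).

Our main result removes the restriction on $u$. Call $g\in W$ {\it maximal} if
$g(0)=-\infty$ and $(dd^cg)^n=0$ in a punctured neighbourhood of $0$. Call
$\vph$ {\it almost maximal} if $\vph/g\to1$ at $0$ for some maximal $g$. Almost
homogeneous, tame and asymptotically analytic singularities are all of this
kind \cite{R2}. {\sl For an almost maximal weight, (\ref{est}) holds for all
psh $u$ if and only if (\ref{rate}) holds. In that case (\ref{rep}) holds for
all psh $u$, and the best constant is the same as before}
(Theorem~\ref{t3}). For almost multicircled weights, maximal or not, we remove
the condition on the axes from \cite{R1} and show that $\tau(\vph)$ is sharp
(Theorem~\ref{t4}).

Examples show that Theorems~\ref{t1} and \ref{t3} reach beyond asymptotically
analytic weights. They also disprove the two natural strengthenings: in
Theorem~\ref{t3}, convergence of $\nu(u_m,\vph)$ to $\nu(u,\vph)$ can fail if
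(\ref{rate}) is weakened to $\delta(\vph)=0$, or if almost maximality is
dropped. We give no criterion for convergence without a rate when $u$ has a
non-isolated singularity.

We shall use two facts on the mixed masses
$e(u,u',\ldots)=dd^cu\wedge dd^cu'\wedge\ldots(\{0\})$ of $n$ psh germs, all
but at most one of which lie in $W$.

\medskip
{\bf Theorem A} (\cite[III.7]{D1}). {\sl A mixed mass does not increase if one
of its arguments $u$ is replaced by $u'\ge u+O(1)$. In particular,
$\nu(\cdot,\vph)=\nu(\cdot,g)$ if $\vph/g\to1$.}

\medskip
{\bf Theorem B} (\cite{KR}). {\sl If $u,u'\in W$ and $\Theta$ is an
$(n-2)$-tuple of weights, then
$e(u,u',\Theta)^2\le e(u,u,\Theta)\,e(u',u',\Theta)$.}

\medskip
Iterating Theorem B gives, for $u,\vph\in W$,
\begin{equation}\label{teis}
\nu(u,\vph)\le e(u)^{1/n}e(\vph)^{1-1/n}\le\frac{e(u)+(n-1)e(\vph)}n .
\end{equation}

{\it Notation.} We normalize $d^c$ by $e(\log|z|)=1$, and $\fm$ is the maximal
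ideal of $\cO_0$. For an ideal $\fa$ we put $|\fa|=\sum|f_i|$, the $f_i$ being
generators. A weight is {\it analytic} if it equals $c\log|\fa|+O(1)$. The
multiplier ideal $\cJ(u)$ consists of the germs $f$ with $|f|^2e^{-2u}$
integrable near $0$. By \cite{D2}, $u_m=\frac1m\log|\cJ(mu)|+O(1)$,
$u_m\ge u-C/m$, and the $u_m$ are locally uniformly bounded above. By
subadditivity \cite{DEL}, $u_m\le\frac km[\frac mk]\,u_k+O(1)$. Hence mixed
masses and valuations of $u_m$ converge to their suprema over $m$, and
increase along $m=2^j$.

\section{Reduction to valuations}

Let $\cV$ be the compact space of valuations $v:\cO_0\to[0,\infty]$, trivial on
${\bf C}$, with $v(\fm)=1$. A {\it model} is a projective modification
$\pi:X\to\Cn$, isomorphic outside $0$, such that $X$ is smooth and
$E=\pi^{-1}(0)_{\rm red}$ has simple normal crossings. Its relative canonical
divisor $K$ satisfies $K\ge(n-1)E$. Each divisor $D$ supported on $E$ defines a
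continuous function $v(D)$ on $\cV$. We take the following from \cite{BFJ}.

\smallskip
(V1) The functions $v(\fa)$, with $\fa$ an $\fm$-primary ideal, span a dense
subspace of $C(\cV)$. The log discrepancy $A(v)$ is the limit of the increasing
net $v(K+E)$ over all models.

\smallskip
(V2) For psh $u$, the function $v(u)=\lim_m v(\cJ(mu))/m$ is lower
semicontinuous on $\cV$, and $v(c\log|\fa|)=c\,v(\fa)$. It is additive in $u$,
turns maxima into minima, and increases with the singularity of $u$. If
$|f|^{2\theta}e^{-2u}$ is integrable near $0$ for some $\theta>0$, then
$v(u)\le\theta v(f)+A(v)$. (For divisorial $v$, integrate near a general point
of the divisor. The general case follows by continuity on the dual complexes
and by retraction to them.) In particular, $v(u)\le v(u_m)+A(v)/m$.

\smallskip
(V3) For an analytic weight $\chi$, formula (\ref{rep}) holds for all psh $u$,
with $\rho_\chi$ carried by the finitely many Rees valuations of $\chi$.

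\smallskip
For $\vph\in W$ and $\fm$-primary $\fa$, the numbers $\nu(\log|\fa|,\vph_k)$
have a finite limit. So, by (V1), the measures $\rho_{\vph_k}$ converge weakly
to a Radon measure, which we denote by $\rho_\vph$.

The next estimate adapts a Cauchy--Schwarz argument familiar from global
pluripotential theory \cite{BBGZ}.

\begin{prop}\label{p1}
If $u,\vph,\psi\in W$ and $\vph\le\psi+O(1)$, then
$$
0\le\nu(u,\vph)-\nu(u,\psi)\le
\left[(n-1)\,(e(\vph)-e(\psi))\,e(u,u,\vph,\ldots,\vph)\right]^{1/2}.
$$
\end{prop}

{\it Proof.} For $0\le j\le n-2$, let $\Theta_j$ consist of $j$ copies of $\vph$
and $n-2-j$ copies of $\psi$. Extend $q_j=e(\cdot,\cdot,\Theta_j)$ bilinearly to
differences of weights. By Theorem B it is positive semidefinite. Put
$F=\vph-\psi$. Theorem A gives $q_j(F,\psi)\ge0$, so
$$
\sum_jq_j(F,F)\le\sum_jq_j(F,\vph)=e(\vph)-\nu(\vph,\psi)\le e(\vph)-e(\psi).
$$
It also gives $q_j(u,u)\le e(u,u,\vph,\ldots,\vph)$. Now apply the
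Cauchy--Schwarz inequality to $\nu(u,\vph)-\nu(u,\psi)=\sum_jq_j(u,F)$.

\begin{theo}\label{t1}
For all $u,\vph\in W$,
\begin{equation}\label{def}
0\le\nu(u,\vph)-\int v(u)\,d\rho_\vph\le
\left[(n-1)\,\delta(\vph)\,e(u,u,\vph,\ldots,\vph)\right]^{1/2}.
\end{equation}
Moreover, the following are equivalent:

a) $\delta(\vph)=0$;

b) (\ref{rep}) holds for every $u\in W$;

c) $\nu(u_m,\vph)\to\nu(u,\vph)$ for every $u\in W$;

d) $\nu(u,\vph)=\nu(u',\vph)$ whenever $u,u'\in W$ and $v(u)=v(u')$ on $\cV$.
\end{theo}

{\it Proof.} For $u\in W$ the functions $v(u_m)$ are continuous on $\cV$. By
(V3) and monotone convergence,
$$
\lim_k\nu(u,\vph_k)=\sup_k\sup_m\nu(u_m,\vph_k)
=\sup_m\int v(u_m)\,d\rho_\vph=\int v(u)\,d\rho_\vph .
$$
So (\ref{def}) follows from Proposition~\ref{p1} with $\psi=\vph_k$. Thus a)
implies b), which clearly implies c) and d). Condition c) with $u=\vph$ gives
a) by (\ref{teis}).

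Assume d). An analytic weight $\chi$ has a Green function $G_\chi$ in a ball.
It is the largest negative psh function that is $\le\chi+O(1)$ near $0$, and it
satisfies $G_\chi=\chi+O(1)$ and $(dd^cG_\chi)^n=e(\chi)\delta_0$ \cite{R2}. In
a small ball, the Green functions of $\vph_{2^j}$ decrease to a weight $G$ with
$e(G)=\lim e(\vph_k)$ and $\vph+O(1)\le G\le\vph_{2^j}+O(1)$ for every $j$.
Hence $v(G)=v(\vph)$ on $\cV$, and d) gives $\nu(G,\vph)=e(\vph)$. By
(\ref{teis}), $e(G)\ge e(\vph)$, which is a).

\section{Approximation theorems}

Put
$$
\cA(\vph)=\int_\cV A(v)\,d\rho_\vph(v)\quad\mbox{if }\delta(\vph)=0,
\qquad \cA(\vph)=+\infty\quad\mbox{otherwise}.
$$

\begin{theo}\label{t2}
For every $\vph\in W$ and every $m$,
\begin{equation}\label{sharp}
\sup_{u\in W}\ m\,[\nu(u,\vph)-\nu(u_m,\vph)]=\cA(\vph).
\end{equation}
Furthermore, $m[e(\vph)-e(\vph_m)]\le n\cA(\vph)$ and
\begin{equation}\label{low}
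\liminf_{m\to\infty}\ m\,[e(\vph)-e(\vph_m)]\ge\frac{n-1}n\,\cA(\vph).
\end{equation}
In particular, $\cA(\vph)<\infty$ if and only if (\ref{rate}) holds.
\end{theo}

For (\ref{low}) we need to subtract a fixed weight from a large multiple of
$\vph_k$ at almost no cost. As in the proofs of differentiability of volumes,
this rests on Siu's inequality.

\begin{lem}\label{l1}
Let $\vph\in W$, and let $\chi=\log|\fb|$ with $\fb$ an $\fm$-primary ideal.
There is a constant $C$ such that, for every $k$ and every rational $s\ge n$,
some analytic weight $w$ with rational coefficient satisfies
$$
sw+\chi\le s\vph_k+O(1),\qquad
s\,\nu(w,\vph_k)+\nu(\chi,\vph_k)\le s\,e(\vph_k)+C/s .
$$
\end{lem}

{\it Proof.} Let $p:Y\to\Pn$ be a smooth projective modification over $0$ that
principalizes $\cJ(k\vph)$ and $\fb$. Let $kP$ and $Q$ be the divisors of these
ideals, and $H$ the pullback of the hyperplane class.

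The $\vph_k$ are uniformly bounded on a fixed spherical shell. Gluing them there
with a multiple of $\log(1+|z|^2)$ plus a constant, we obtain a semipositive
metric with bounded potentials on $NH-P$, with $N$ independent of $k$. So
$NH-P$ is nef, and so is $NH-Q$ if $N$ is large.

Write $\eps=1/s$, $e_k=e(\vph_k)$ and $\nu_k=\nu(\chi,\vph_k)$. Siu's inequality
says that ${\rm vol}(\alpha-\beta)\ge\alpha^n-n\alpha^{n-1}\beta$ for nef
classes \cite[\S2.2]{La}. For $\alpha=(1+\eps)NH-P$ and $\beta=\eps(NH-Q)$ it
gives
$$
{\rm vol}(NH-P+\eps Q)\ge N^n-e_k+n\eps\nu_k-(n-1)^2N^n\eps^2,
$$
whereas ${\rm vol}(NH-P)=N^n-e_k$.

For divisible $j$, consider the ideals
$I'_j=p_*\cO(-jP)\subset I_j=p_*\cO(-jP+j\eps Q)$. The colength of $I'_j$ is
$e_kj^n/n!+o(j^n)$, and
$$
\dim I_j/I_j'\ge h^0(j(NH-P+\eps Q))-h^0(j(NH-P)).
$$
By Lech's inequality \cite{Le}, the multiplicity of $I_j$ is at most
$n!\dim\cO_0/I_j$. So for large $j$ the weight $w=j^{-1}\log|I_j|$ satisfies
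$e(w)\le e_k-n\eps\nu_k+C\eps^2$, with $C$ independent of $k$ and $s$. By
construction $w+\eps\chi\le\vph_k+O(1)$. It remains to apply (\ref{teis}) to
$w$ and $\vph_k$.

\medskip
{\it Proof of Theorem~\ref{t2}.} By (\ref{teis}),
\begin{equation}\label{aux}
e(\vph)-e(\vph_m)\le n\,[e(\vph)-\nu(\vph_m,\vph)].
\end{equation}
If $\delta(\vph)>0$, then (\ref{low}) is trivial, and (\ref{aux}) shows that the
functions $u=c\vph$, $c\to\infty$, make the supremum in (\ref{sharp}) infinite.
So let $\delta(\vph)=0$. Theorem~\ref{t1} and (V2) give the inequality $\le$ in
(\ref{sharp}). With (\ref{aux}), this also bounds $m[e(\vph)-e(\vph_m)]$.

Fix a model $\pi:X\to\Cn$ and a divisor $D$ with support $E$ such that $-D$ is
$\pi$-very ample. Put $h=\log|\pi_*\cO(-D)|$, so that $v(h)=v(D)$. Take $l$ so
large that $\cO(K+E-lD)$ is $\pi$-generated. For small $\eps>0$ and
$u=(l-\eps)h$ we have $\cJ(u)=\pi_*\cO(K+E-lD)$, whence
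$$
v(u)-v(u_1)=v(K+E)-\eps\,v(D).
$$
Integrate, let $\eps\to0$, and let the model increase. This proves
(\ref{sharp}) for $m=1$, with the supremum taken over analytic weights only.
The general case follows on replacing $u$ by $u/m$.

To prove (\ref{low}), keep the model and put $\chi=(n+1)h$. Let $w$ be an
analytic weight with rational coefficient. Then $\cJ(w+\chi)$ is the direct
image of
$$
\cO(K-(n+1)D)\otimes\cJ(\pi^*w).
$$
This sheaf is $\pi$-generated, by relative Nadel vanishing and
Castelnuovo--Mumford regularity \cite[\S\S1.8, 9.4]{La}. Since
$\pi^*w\le\log|\cJ(\pi^*w)|+O(1)$ locally on $X$, we get
\begin{equation}\label{gain}
v(\cJ(w+\chi))\le v(w)+v(\chi)-v(K).
\end{equation}

Let $m\ge n$ and $s=m+1/m$, and take $k$ so large that $sk/(s+k)\ge m$. As
$e^{2k(\vph_k-\vph)}$ is integrable near $0$, H\"older's inequality gives
$\cJ(s\vph_k)\subset\cJ(m\vph)$. With $w$ from Lemma~\ref{l1}, it follows that
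$\cJ(sw+\chi)\subset\cJ(m\vph)$. Apply (\ref{gain}) to $sw$ and integrate
against $\rho_{\vph_k}$:
$$
m\,\nu(\vph_m,\vph_k)\le s\,e(\vph_k)-\int v(K)\,d\rho_{\vph_k}+C/s .
$$
As $k\to\infty$, $\nu(\vph_m,\vph_k)$ tends to a limit that is at least
$e(\vph_m)$. Therefore
$$
m\,[e(\vph)-e(\vph_m)]\ge\int v(K)\,d\rho_\vph-\frac{e(\vph)+C}m .
$$
Since $K\ge\frac{n-1}n(K+E)$ and the model is arbitrary, (\ref{low}) follows.

\section{Swept out Monge-Amp\`ere measures}

Functions with non-isolated singularities escape Proposition~\ref{p1}. We reach
them through the measures
$$
\mu_t=(dd^c\vph^t)^n,\qquad \vph^t=\max\{\vph,-t\}.
$$
Throughout the section $\vph(0)=-\infty$, and $B\subset\subset B'$ are small
balls centred at $0$.

\begin{lem}\label{l2}
Let $u$ be psh in $B'$, and let $a_t$ be psh functions in $B'$ with
$|a_t-\vph^t|\le C$ for all large $t$. Then
$$
\lim_{t\to\infty}t^{-1}\int_Bu\,(dd^ca_t)^n=-\nu(u,\vph).
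$$
\end{lem}

{\it Proof.} Put $\lambda=dd^cu\wedge(dd^c\vph)^{n-1}$ and let $s<t$ be large.
The closures $K_s$ of the sets $\{\vph<-s\}$ shrink to $0$. Integration by parts
gives
$$
\int_Bu\,d(\mu_s-\mu_t)=\int(\vph^s-\vph^t)\,dd^cu\wedge
\sum_{j}(dd^c\vph^s)^j\wedge(dd^c\vph^t)^{n-1-j}.
$$
With a smooth psh function in place of $\vph$, this equals
$\int_s^t\lambda(\{\vph<-r\})\,dr$ by the Lelong--Jensen formula. Approximate
$\vph$ from above by such functions and use the monotone convergence theorems
\cite[III.3--III.6]{D1}. We obtain
$$
(t-s)\,\lambda(\{0\})\le\int_Bu\,d(\mu_s-\mu_t)\le(t-s)\,\lambda(K_s).
$$
This settles the case $a_t=\vph^t$.

In general, $a_t$ and $\vph^t$ are uniformly bounded away from $0$. Glue both,
outside $\overline B$, with one function $c\,(|z|^2-r^2)$ independent of $t$.
The new functions differ by at most $C$ and equal $c\,(|z|^2-r^2)$ near the
boundary of a larger ball $B''\subset\subset B'$. By the same integration by
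parts and Stokes' theorem, the integrals of $u$ over $B''$ against their
Monge-Amp\`ere measures differ by $O(1)$. The contributions of $B''\setminus B$
are $O(1)$ by the Chern--Levine--Nirenberg inequality.

\medskip
Now let $\vph$ be maximal and negative in $B'$. For large $t$, the measure
$\mu_t$ has mass $e(\vph)$ and is carried by $\{\vph=-t\}$, because the
Monge-Amp\`ere operator is local in the plurifine topology.

\begin{lem}\label{l3}
Let $\vph$ be maximal with $\cA(\vph)<\infty$, and let $\beta$ be a positive
integer. If $w_t$ are psh in $B'$ and $\int_{B'}e^{2\beta(w_t-\vph^t)}dV\le C$,
then
$$
\limsup_{t\to\infty}t^{-1}\int(w_t-\vph^t)\,d\mu_t\le\cA(\vph)/\beta .
$$
\end{lem}

{\it Proof.} We majorize all the $w_t$, each on its own level set, by one
weight. Fix a multiple $k$ of $\beta$ and a positive integer $p$. Put
$\theta=\beta/(k+\beta)$ and $b=k\theta=\beta(1-\theta)$. The constants below
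do not depend on $t$ or $z_0$.

Let $\vph(z_0)=-t$ and $w_t(z_0)>-\infty$. The Ohsawa--Takegoshi theorem gives
$f\in\cO(B')$ with $f(z_0)=e^{kw_t(z_0)}$ and $\int|f|^2e^{-2kw_t}\le C$. By
H\"older's inequality,
$$
\int_{B'}|f|^{2\theta}e^{-2b\vph^t}\,dV\le C .
$$
Let $\Delta$ be the unit disk, $G(z,\zeta)=\max\{\vph(z),p\log|\zeta|\}$ and
$\zeta_t=e^{-t/p}$, so that $G(\cdot,\zeta_t)=\vph^t$. The Ohsawa--Takegoshi
theorem for extension from a hyperplane also holds in $L^{2\theta}$, with a
constant independent of the psh weight \cite{BP}. It provides
$F=\sum_jF_j(z)\zeta^j$ with
$$
F(\cdot,\zeta_t)=f,\qquad
\int_{B'\times\Delta}|F|^{2\theta}e^{-2bG}\,dV\le C .
$$
Since $G\le0$, these functions $F$ are locally uniformly bounded.

On the disk $|\zeta|<e^{\vph(z)/p}$ we have $G=\vph(z)$. The Cauchy and mean
value inequalities on this disk give
$$
|F_j(z)|^{2\theta}e^{-2c_j\vph(z)}\le
C_j\int_\Delta|F|^{2\theta}e^{-2bG}\,dV(\zeta),\qquad
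c_j=b-\frac{\theta j+1}p .
$$
So $F_j$ lies in the ideal $\fb_j$ of germs $g$ for which
$|g|^{2\theta}e^{-2c_j\vph}$ is integrable near $0$. By Cartan's theorem on
ideals with bounds \cite[\S6.3]{H}, $|F_j|\le C|\fb_j|$ for $j<kp$ in a fixed
neighbourhood of $0$. The terms with $j\ge kp$ contribute
$O(\zeta_t^{kp})=O(e^{k\vph(z_0)})$ to $f(z_0)$. Thus, for large $t$, we have
$w_t\le\Phi+C$ on $\{\vph=-t\}$, where
$$
\Phi=\max\Big\{\vph,\ \max_{0\le j<kp}
\Big(\frac1k\log|\fb_j|+\frac j{kp}\,\vph\Big)\Big\}\in W .
$$

By (V2), $\theta v(\fb_j)+A(v)\ge c_jv(\vph)$. Dividing by $b$, we find
$$
v(\Phi)\ge\Big(1-\frac1{bp}\Big)v(\vph)-\frac{A(v)}b
\qquad\rho_\vph\mbox{-almost everywhere}.
$$
By Lemma~\ref{l2} and Theorem~\ref{t1}, the upper limit in question is at most
$$
e(\vph)-\nu(\Phi,\vph)\le\frac{e(\vph)}{bp}+\frac{\cA(\vph)}b .
$$
Let $p\to\infty$ and then $k\to\infty$, so that $b\to\beta$.

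\medskip
The next step takes place on $\Pn$. Let $\ell=\frac12\log(1+|z|^2)$ and
$\omega=dd^c\ell$. For a bounded $\omega$-psh function $a$, put
$\omega_a=\omega+dd^ca$ and $\MA(a)=\omega_a^n$. Let $H(a)\in[0,\infty]$ be the
entropy of $\MA(a)$ relative to $\omega^n$, and put
$$
{\cal E}(a)=\frac1{n+1}\sum_{j=0}^n\int a\,\omega_a^j\wedge\omega^{n-j},\qquad
\Lambda(a)={\cal E}(a)-\int a\,\MA(a).
$$
On $\Pn$ the Mabuchi functional is $M=H-\kappa\Lambda$ with $\kappa=2(n+1)$. The
{\it geodesic} $(a_t)_{0\le t\le T}$ with given bounded ends is the largest path
with these ends for which $a_{-\log|\zeta|}(z)$ is $\omega$-psh in $(z,\zeta)$.

\medskip
{\bf Theorem C} (\cite{Da}, \cite{BB}, \cite{BDL}). {\sl Darvas' distance
$d(a,b)=d_1(a,b)$ is comparable to $\int|a-b|\,(\MA(a)+\MA(b))$, and monotone
convergence almost everywhere implies $d$-convergence. The distance between two
geodesics is convex in $t$. The functional $M$ is lower semicontinuous for $d$
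and convex along geodesics.}

\medskip
The following proposition is a local counterpart of the entropy slope formula of
Boucksom and Jonsson \cite{BJ}. The use of equation (\ref{ay}), due to Berman
\cite{Be}, follows the approach of Darvas and Zhang \cite{DZ} to that formula.
We do not use the results of these three papers.

\begin{prop}\label{p2}
Let $\vph$ be maximal. If $u,u'$ are psh and $e^{2(u'-u)}$ is integrable near
$0$, then $\nu(u,\vph)-\nu(u',\vph)\le\cA(\vph)$.
\end{prop}

{\it Proof.} We may assume $\cA=\cA(\vph)<\infty$. Both sides are homogeneous of
degree $n-1$ in $\vph$, the right one by (\ref{sharp}). Multiply $\vph$ by a
small constant, glue it outside $\overline{B'}$ with $\ell+{\rm const}$, and
subtract a constant. We may then assume that $\vph<0$ in $B'$ and that
$\psi=\vph-\ell$ is a negative $\omega$-psh function on $\Pn$, bounded away from
the point $0$. Put $\psi^t=\vph^t-\ell$. Then $|\psi^t-\max\{\psi,-t\}|\le C$,
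and $\psi^t=\psi$ outside $B$ for large $t$.

\smallskip
{\it Step 1: potentials of small entropy close to $\psi^T$.} By
\cite[Theorem 4.1]{EGZ}, there is a bounded $\omega$-psh solution $w$ of
\begin{equation}\label{ay}
\MA(w)=e^{2\beta f}\omega^n,\qquad f=w-\psi^T .
\end{equation}
Since $\int e^{2\beta w}\omega^n\le\int e^{2\beta f}\omega^n=1$, we have
$\sup w\le C$. Hence $f\le C$ outside $B$. Lemma~\ref{l3}, applied to
$\max\{w,\psi^T\}+\ell$, shows that for fixed $\beta$
$$
\int f_+\,\MA(\psi^T)\le(\cA/\beta+o(1))\,T,\qquad T\to\infty .
$$
Integration by parts gives $\int f\,\MA(w)\le\int f\,\MA(\psi^T)$, so
$$
0\le\frac{H(w)}{2\beta}=\int f\,\MA(w)\le\int f\,\MA(\psi^T)
\le\int f_+\,\MA(\psi^T).
$$
Also $\int f_-\,\MA(w)=\int f_-e^{2\beta f}\omega^n\le1$. These inequalities
yield
\begin{equation}\label{step1}
H(w)\le(2\cA+o(1))\,T,\qquad d(w,\psi^T)\le(C\cA/\beta+o(1))\,T,
\end{equation}
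with $C$ independent of $\beta$.

We also need a continuity estimate for $\Lambda$. For bounded $\omega$-psh $a$
and $b$,
$$
\Lambda(a)-\Lambda(b)=\Big[{\cal E}(a)-{\cal E}(b)-\int(a-b)\,\MA(a)\Big]
+\int db\wedge d^c(a-b)\wedge\Theta,
$$
where $\Theta=\sum_j\omega_a^j\wedge\omega_b^{n-1-j}$. The bracket lies between
$0$ and
$$
I=\int d(a-b)\wedge d^c(a-b)\wedge\Theta\le C\,d(a,b).
$$
Moreover, $\int db\wedge d^cb\wedge\Theta\le n\,{\rm osc}\,b$. By the
Cauchy--Schwarz inequality, for $t\ge1$,
\begin{equation}\label{cont}
|\Lambda(a)-\Lambda(\psi^t)|\le C\,d(a,\psi^t)+C\,(t\,d(a,\psi^t))^{1/2}.
\end{equation}
Put $L=\limsup_{t\to\infty}\Lambda(\psi^t)/t$, which is finite. Take
$\beta=j$ and $T=T_j$ large enough, along a sequence realizing $L$. From
(\ref{step1}) and (\ref{cont}) we obtain functions $w_j$ with
\begin{equation}\label{wj}
d(w_j,\psi^{T_j})=o(T_j),\qquad \limsup_j M(w_j)/T_j\le2\cA-\kappa L .
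\end{equation}

{\it Step 2: a ray at bounded distance from $\psi^t$.} Let $\gamma^T$ be the
geodesic on $[0,T]$ from $0$ to $\max\{\psi,-T\}$. By its definition,
$\max\{\psi,-t\}\le\gamma^T_t\le0$, and therefore $\gamma^T_t$ increases
with $T$.

The bounded function $G=\max\{\vph(z),\log|\zeta|\}$ on
$B'\times\{e^{-T}<|\zeta|<1\}$ satisfies $(dd^cG)^{n+1}=0$. This follows from
the maximality of $\vph$ and the product formula of \cite{Bl}. By convexity in
$t$, $\gamma_t^T\le\frac tT\max\{\psi,-T\}$. Hence the upper limit of
$\gamma^T_{-\log|\zeta|}+\ell-G$ at the boundary of this domain is at most a
constant $C$ independent of $T$. The comparison principle gives
$\gamma^T_t\le\psi^t+C$ in $B'$. Outside $B'$ this is clear, since $\psi$ is
bounded there. So, as $T\to\infty$, $\gamma_t^T$ converges for $d$ to an
$\omega$-psh function $U_t$ with $|U_t-\psi^t|\le C$.

\smallskip
{\it Step 3: the entropy of the ray.} Let $\eta^j$ be the geodesic on $[0,T_j]$
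from $0$ to $w_j$. For fixed $t$, Theorem C and (\ref{wj}) give
$$
d(\eta^j_t,\gamma_t^{T_j})\le\frac t{T_j}\,d(w_j,\max\{\psi,-T_j\})\to0 .
$$
So $\eta_t^j\to U_t$. As $M(0)=0$, Theorem C now yields
$$
M(U_t)\le\liminf_j\frac t{T_j}\,M(w_j)\le t\,(2\cA-\kappa L).
$$
By (\ref{cont}), $\Lambda(U_t)=\Lambda(\psi^t)+O(\sqrt t)$. Therefore
$\limsup_{t\to\infty}H(U_t)/t\le2\cA$.

\smallskip
{\it Step 4.} Let $F=2(u'-u)$ on a small ball where $e^F$ is integrable, and
$F=0$ elsewhere. Jensen's inequality gives
$$
\int F\,\MA(U_t)\le H(U_t)+\log\int e^F\omega^n .
$$
Divide by $2t$ and apply Lemma~\ref{l2} with $a_t=U_t+\ell$. This proves the
proposition.

\medskip
We can now prove the main result.

\begin{theo}\label{t3}
Let $\vph$ be an almost maximal weight. Estimate (\ref{est}) holds with some
constant $A$, for all psh $u$ and all $m$, if and only if
$e(\vph)-e(\vph_m)=O(1/m)$. In this case the least such constant is
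$\int A(v)\,d\rho_\vph$, and (\ref{rep}) holds for every psh $u$.
\end{theo}

{\it Proof.} By Theorem~\ref{t2}, the condition is necessary and no constant
below $\cA(\vph)$ will do. Suppose $\cA(\vph)<\infty$. By Theorems~\ref{t1} and
\ref{t2}, both $\cA(\vph)$ and $\rho_\vph$ are determined by the functional
$\nu(\cdot,\vph)$. So we may assume that $\vph$ is maximal.
Proposition~\ref{p2}, applied to $mu$ and $mu_m$, gives (\ref{est}) with
$A=\cA(\vph)$.

To prove (\ref{rep}), multiply $u$ by a small constant so that $e^{-2u}$ is
integrable near $0$. Put $u^N=\max\{u,N\log|z|\}\in W$. By Theorem~\ref{t1},
$$
\nu(u,\vph)\ge\nu(u^N,\vph)=\int\min\{v(u),N\}\,d\rho_\vph .
$$
It therefore suffices to show that $\nu(u^N,\vph)\to\nu(u,\vph)$.

Given $\eps>0$, the proof of (\ref{sharp}) provides an analytic weight $\chi$
with $\nu(\chi,\vph)-\nu(\chi_1,\vph)\ge\cA(\vph)-\eps$. For large $N$, the
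function $|z|^{2N}e^{2(\chi_1-\chi)}$ is bounded. Hence
$$
e^{2(u^N+\chi_1-u-\chi)}\le e^{2(\chi_1-\chi)}+Ce^{-2u},
$$
and the right side is integrable near $0$. Proposition~\ref{p2}, applied to
$u+\chi$ and $u^N+\chi_1$, gives $\nu(u,\vph)-\nu(u^N,\vph)\le\eps$.

\section{Multicircled weights and examples}

A weight $\vph$ with $\vph(0)=-\infty$ is {\it almost multicircled} if
$\vph/\lambda\to1$ at $0$ for a psh function $\lambda$ depending only on
$|z_1|,\ldots,|z_n|$. The directional Lelong number $\nu(u,0,a)$ is the limit,
as $r\to-\infty$, of $r^{-1}$ times the mean of $u$ over the torus
$\{|z_k|=e^{ra_k}\}$, where all $a_k>0$. We shall see that it extends
continuously to the closed simplex $\Sigma=\{a:\ a_k\ge0,\ \sum a_k=1\}$.

\begin{theo}\label{t4}
For every almost multicircled weight $\vph$ there is a positive measure $\gamma$
on $\Sigma$, of mass $\tau(\vph)$, such that
$$
\nu(u,\vph)=\int_\Sigma\nu(u,0,a)\,d\gamma(a)
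$$
for all psh $u$. Estimate (\ref{est}) holds for all psh $u$, and the least
constant is $A=\tau(\vph)$.
\end{theo}

{\it Proof.} We may take $\vph$ multicircled. Let $B$ have small radius $r$, and
put $s_k=\log(r/|z_k|)$ and $|s|=\sum s_k$. Let $m(s)$ be the mean of $u$ over
the torus determined by $s$. The function $f(s)=m(0)-m(s)$ is continuous,
concave and increasing on the closed positive orthant, and $f(0)=0$.

As $R\to\infty$, $f(Ra)/R$ decreases on $\Sigma$ to a concave upper
semicontinuous function. It equals $\nu(u,0,a)$ in the interior. A finite
concave function on a simplex is lower semicontinuous, so the limit is
continuous. By Dini's theorem, for every $\eps>0$,
$$
\big|f(s)-|s|\,\nu(u,0,s/|s|)\big|\le\eps|s|+C_\eps .
$$

The measures $\mu_t$ are invariant under the torus, have bounded mass on $B$,
and do not charge the coordinate hyperplanes. By Lemma~\ref{l2},
$$
t^{-1}\int_Bf\,d\mu_t\to\nu(u,\vph),\qquad t^{-1}\int_B|s|\,d\mu_t\to\tau(\vph).
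$$
Let $\gamma$ be a weak limit point of the images of $t^{-1}|s|\,\mu_t|_B$ under
the map $s/|s|$. It does not depend on $r$ or on $u$, once the sequence of
values of $t$ is fixed, and it gives the required formula.

By \cite[Theorem 2]{R1}, $0\le\nu(u,0,a)-\nu(u_m,0,a)\le1/m$ in the interior of
$\Sigma$, and hence on $\Sigma$. Integration gives (\ref{est}) with
$A=\tau(\vph)$. For $u=\frac{1-\eps}m\log|z_1\cdots z_n|$ the function $u_m$ is
bounded, so this constant is sharp.

\medskip
The first example has the form used in \cite{Li}, with an atomic measure in
place of Li's Cantor measure. The third modifies the example in
\cite[Theorem 1c)]{R1}.

\medskip
{\it Example 1: beyond asymptotically analytic weights.} Take distinct lines
$L_k$ through $0$, put $\eps_k=2^{-k}$, and let
$$
\chi^j=\max\Big\{\sum_{k\le j}\eps_k\log{\rm dist}(z,L_k)+\eps_j\log|z|,\
2\log|z|\Big\}.
$$
These analytic weights decrease in $j$. Their Green functions in the unit ball
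decrease to a maximal weight $g$ with $e(g)=\lim e(\chi^j)$ and
$$
\max\{p,\,2\log|z|\}\le g\le\log|z|,\qquad
p=\sum_k\eps_k\log{\rm dist}(z,L_k).
$$
Since $p-\log|z|$ is homogeneous of degree $0$, the Lelong number of $g$ is $1$.
Also $\lim_me(g_m)\ge\lim_me(\chi^j_m)=e(\chi^j)$ for every $j$, so
$\delta(g)=0$. By Proposition~\ref{p1}, $\rho_g=\lim\rho_{\chi^j}$.

Let $v_k$ be the monomial valuation with weight $1$ along $L_k$ and weight
$1+2^k$ in the other $n-1$ directions. Blow up the origin. Near the point
corresponding to $L_k$, $k\le j$, we have
$$
\chi^j=\log|x|+\eps_k\log\big(|y|+|x|^{2^k}\big)+O(1),
$$
where $x=0$ is the exceptional divisor and $y\in{\bf C}^{n-1}$. Elsewhere
$\chi^j=\log|x|+O(1)$. So $\rho_{\chi^j}$ is a probability measure with mass
$\eps_k^{n-1}$ at $v_k$ for $k\le j$, and the rest at ${\rm ord}_0$. As
$A(v_k)=n+(n-1)2^k$ and $A({\rm ord}_0)=n$,
$$
\cA(g)=n+(n-1)\sum_k2^{-k(n-2)} .
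$$
Thus Theorem~\ref{t1} applies to $g$ for all $n$, and $g$ satisfies
(\ref{rate}) exactly when $n\ge3$.

Choose the lines so that every algebraic hypersurface through $0$ defined by a
form contains only finitely many of them, which is automatic for $n=2$. Then
every analytic weight $\chi$ has $v_k(\chi)={\rm ord}_0(\chi)$ for large $k$.
But $v_k(g)=2$ and ${\rm ord}_0(g)=1$. So $g$ is not asymptotically analytic.

\medskip
{\it Example 2: zero defect does not suffice in Theorem~\ref{t3}.} Let $n=2$,
and write $L(c)=\{z_1=cz_2\}$. In Example 1 take $L_k=L(c_k)$ with $\{c_k\}$
dense in the unit disk. The set $S$ of points $c$ with $|c-c_k|<\exp(-k2^k)$
for infinitely many $k$ is a dense $G_\delta$ in the disk. So it carries a
compactly supported probability measure $\sigma$ without atoms. Put
$$
u=\int\log|z_1-cz_2|\,d\sigma(c).
$$
On the blow-up of $0$, the function $u-\log|z|$ has zero Lelong numbers. By
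Skoda's theorem, $\fm^m\subset\cJ(mu)$, that is, $u_m\ge\log|z|+O(1)$. Hence
$\nu(u_m,g)\le1$.

In unitary coordinates $(x,y)$ with $L_k=\{x=0\}$, the function
$$
\Psi_k=\max\{\log|x|,\ \eps_k\log|x|+(1-\eps_k)\log|y|,\ 2\log|y|\}
$$
is maximal in the punctured unit ball. It is $\ge g+O(1)$ near $0$ and
$\ge-\log2$ on the unit sphere. So $g\le\Psi_k+\log2$ in the ball. If $c\in S$,
then on $L(c)$ we have $\Psi_k\le\max\{\log|z|-k,\,2\log|z|\}$ for infinitely
many $k$. Therefore $g=2\log|z|+O(1)$ on $L(c)$. By Fubini's theorem
$\nu(u,g)=2$, although $g$ is maximal and $\delta(g)=0$.

\medskip
{\it Example 3: almost maximality cannot be dropped.} With $p$ and $u$ as in
Example 2, let
$$
\vph=\max\{-(-p)^{1/2},\ \log|z|\}.
$$
This weight has zero Lelong number, so $e(\vph)\le\nu(\log|z|,\vph)=0$. Thus
(\ref{rate}) holds trivially, and $\nu(u_m,\vph)=0$. But $p=-\infty$ on $L(c)$
for $c\in S$. So $\vph=\log|z|$ on these lines, and $\nu(u,\vph)=1$.

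\medskip
{\it Remark.} The multicircled weight $\max\{-|\log|z_1||^{1/2},\log|z_2|\}$ of
\cite{R1} has, like the weight in Example 3, zero mass and trivial multiplier
ideals. It satisfies (\ref{est}) for all $u$ by Theorem~\ref{t4}. So when
neither $u$ nor $\vph$ is restricted, no criterion for (\ref{est}) can be stated
in terms of the residual mass and the multiplier ideals of $\vph$.

\end{document}
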